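# THE PURE-LOSS OPTICAL CHANNEL WITH LIMITED QUANTUM MEMORY AT THE RECEIVER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser pulses of average received power $\mathcal E$ are read one at a time by a receiver that has $m$ qubits of quantum memory and is otherwise unrestricted. At every fixed power, the capacity with such a receiver falls short of the Holevo capacity by $m^{-1/2}$, up to logarithmic factors. Hence no finite quantum computer attains the Holevo capacity, and $\delta^{-2+o(1)}$ qubits are necessary and sufficient to come within $\delta$ of it. At low power, photon counting loses $\log\log\frac1{\mathcal E}$ nats per photon. Reducing this loss to a constant takes at least order $\log^2\frac1{\mathcal E}$ qubits, and order $\log^3\frac1{\mathcal E}\,\log\log\frac1{\mathcal E}$ qubits suffice.

## 1. Introduction

We study laser-light communication over the pure-loss optical channel. A uniformly distributed message $X$ determines received amplitudes $\alpha(X)\in\mathbb C^n$, and the receiver is presented with the $n$-mode coherent state $|\alpha(X)\rangle$. The *average-power constraint* is
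$$
\mathsf E\,|\alpha(X)|^2\le n\mathcal E .
$$
Logarithms are natural, and we write $L=\log\frac1{\mathcal E}$ and $\beta=\log(1+\frac1{\mathcal E})$.

A receiver that counts photons turns this channel into the discrete-time Poisson channel with zero dark current. A receiver that may measure all $n$ modes jointly attains the Holevo capacity [2]
$$
g(\mathcal E)=\log(1+\mathcal E)+\beta\mathcal E .
$$

An *$m$-qubit receiver* lies between these two. It has a quantum memory of dimension $d=2^m$. When a mode arrives, it applies an arbitrary quantum instrument to that mode and the memory. This produces a new memory state and a classical outcome from a countable set. The instrument may depend on all earlier outcomes. After the last mode, the receiver measures its memory and guesses $X$. Gates, temporary workspace, classical storage and classical computation are all free. Only the qubits carried from one mode to the next are counted.

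Lapidoth, Shapiro, Venkatesan and Wang [1] showed that photon counting achieves $g(\mathcal E)$ to first order as $\mathcal E\downarrow0$. The two capacities differ at second order. Photon counting yields $L-\log L+O(1)$ nats per photon [3], whereas $g(\mathcal E)/\mathcal E=L+1+o(1)$. Much later work asks what a receiver needs in order to close this gap. Dolinar *et al.* [4] conjectured that adaptive symbol-by-symbol measurements do not significantly close it. Chung, Guha and Zheng proved this for a class of receivers that use displacement and photon counting [5]. They also gave achievable rates for joint measurements of a given length [6]. Receivers that load the light into a small quantum computer have been proposed in [7]–[9]. We know of no earlier lower bound on how large that computer must be.

Here we determine its size at every fixed power, up to logarithmic factors. At low power we show that it is polynomial in $L$.

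Our lower bounds on capacity use random coding on a subspace of bounded photon number, in the spirit of [6], [10]. The upper bounds are the main contribution. As in [1], they start from duality, to which we add the following argument. Suppose a receiver with little memory loses little information on a window of $N$ modes. Then its classical outcome confines the codeword to a list with few clusters, so a little extra light would add almost no information. But $\sqrt N$ extra photons are hidden in the fluctuations of the photon number, and in a nearly optimal code each of them must add about $\beta$ nats. The link between estimation and the growth of information with power is inspired by the I-MMSE relation [11].

Section 2 states the results. Section 3 proves the lower bounds on capacity, and Section 4 the upper bounds.

## 2. Results

Let $C(m,\mathcal E)$ be the supremum of the rates, in nats per mode, that are achievable with vanishing average error probability using coherent-state codes and $m$-qubit receivers. It is nondecreasing in $m$ and at most $g(\mathcal E)$.

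**Proposition 1 (Fixed Power).** *For every $\mathcal E>0$ there are $c,c'>0$ such that, for all $m\ge2$,*
$$
C(m,\mathcal E)\ \ge\ g(\mathcal E)-c'\sqrt{\frac{\log m}{m}},\tag{1}
$$
$$
C(m,\mathcal E)\ \le\ g(\mathcal E)-\frac{c}{\sqrt m\,(\log m)^{3/2}} .\tag{2}
$$

Thus, up to constant factors, the memory needed to come within $\delta$ of the Holevo capacity lies between $\delta^{-2}/\log^3\frac1\delta$ and $\delta^{-2}\log\frac1\delta$ qubits. We prove (1) in Section 3.1 and (2) in Section 4.3.

**Remark 1.** Bound (2) holds for every code and every blocklength. It therefore covers convolutional, polar and spatially coupled codes, with decoders that measure gently and reuse their qubits. Up to logarithmic factors, none of them improves on filling the memory, measuring it, and starting afresh.

The next result concerns the low-power regime of [1].

**Proposition 2 (Low Power).** *There are absolute constants $c,c'>0$ such that, for all sufficiently small $\mathcal E$,*
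$$
\frac{C(m,\mathcal E)}{\mathcal E}\ \ge\ \frac{g(\mathcal E)}{\mathcal E}-c'\sqrt{\frac{L^3\log m}{m}},\qquad m\ge L^3,\tag{3}
$$
$$
\frac{C(m,\mathcal E)}{\mathcal E}\ \le\ L-c\log\frac{L^2}{m}+5,\qquad m\ge1 .\tag{4}
$$

We prove (3) in Section 3.2 and (4) in Section 4.4.

**Remark 2.** By (4) and [3], for any fixed $a>0$, the best receiver with at most $L^{2-a}$ qubits loses $\Theta(\log L)$ nats per photon. This is the same order as the loss of photon counting. The case $m=0$ is the setting of the conjecture in [4]. A bounded loss requires $m=\Omega(L^2)$ and is achieved with $m=O(L^3\log L)$. We have not determined the exponent between 2 and 3.

**Remark 3.** The upper bounds concern coherent-state codes, which are optimal when the memory is unlimited [2]. Some restriction on the inputs is necessary, because on a lossless channel number states and photon counting attain $g(\mathcal E)$ with $m=0$.

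## 3. The lower bounds

Throughout the paper, $\hat n$ is the total photon number of $N$ modes, $k=N\mathcal E$, and
$$
\tau=(1+\mathcal E)^{-N}e^{-\beta\hat n}
$$
is the thermal state. In this section we take $N=\lfloor m\log2/(2g(\mathcal E))\rfloor$ and assume $k\ge\max\{2,(1+\mathcal E)^2\}$.

The receiver works in blocks of $N$ modes. After each mode, it tests whether the block has so far delivered more than $2k$ photons. If so, it declares an erasure. Otherwise it stores the state. The product of these tests is the projection onto $\hat n\le2k$. The maximally mixed state on this subspace has at most $2\mathcal E$ photons per mode, so the dimension of the subspace is at most $e^{Ng(2\mathcal E)}\le e^{2Ng(\mathcal E)}\le2^m$. The receiver can therefore perform any measurement supported on it.

Put
$$
s=\sqrt{k(1+\mathcal E)\log k},\qquad R=Ng(\mathcal E)-\beta s-\log k .
$$
Draw $\lceil e^R\rceil$ inner codewords with independent circular Gaussian entries of variance $\mathcal E$, so that the average state is $\tau$. Under $\tau$, the photon number has mean $k$ and variance $k(1+\mathcal E)$, and exponential tilting towards smaller values decreases the variance. Chernoff's bound gives $\Pr[\hat n<k-s]\le k^{-1/2}$, and Chebyshev's gives $\Pr[\hat n>2k]\le k^{-1/2}$.

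Let $\Pi_0$ project onto $k-s\le\hat n\le2k$. Decode with the square-root measurement of the vectors $\Pi_0|\alpha\rangle$. The Hayashi–Nagaoka inequality [12] states that, for $0\le S\le1$ and $T\ge0$,
$$
1-(S+T)^{-1/2}S(S+T)^{-1/2}\le2(1-S)+4T .
$$
It bounds the expected error probability by
$$
4\operatorname{tr}\tau(1-\Pi_0)+4e^R\|\Pi_0\tau\|\le\frac8{\sqrt k}+\frac4k\le\frac{12}{\sqrt k}.
$$
Time-sharing among finitely many codebooks achieves this error probability and the mean energy $k$ simultaneously. Apply Fano's inequality to the resulting classical channels, and use an outer code. We obtain
$$
g(\mathcal E)-C(m,\mathcal E)\le\frac{\beta s+\log 2k}{N}+\frac{12\,g(\mathcal E)}{\sqrt k}.\tag{5}
$$

### 3.1 Fixed Power

Here $N$ and $k$ are of order $m$, so (5) gives (1) for large $m$. Enlarging $c'$ covers the remaining values of $m$.

### 3.2 Low Power

Here $\beta$ and $g(\mathcal E)/\mathcal E$ are of order $L$, and $k$ is of order $m/L$. The right-hand side of (5) is $O\bigl(\mathcal EL\sqrt{(\log k)/k}\bigr)$, which gives (3).

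## 4. The upper bounds

### 4.1 Reduction to One Window

Giving each Kraus operator its own outcome can only help the receiver. We may therefore assume that the memory is in a pure state, given the message and the outcomes so far.

Cut the transmission into windows of $N$ modes, padding the last with vacuum. Fix a window and the outcomes that precede it, and let $\pi$ be the conditional law of $X$. Given $X=x$, the memory and the window are in a state
$$
\psi_x=q_x\otimes|\alpha_x\rangle\in\mathcal H,\qquad q_x\in\mathbb C^d,\quad\alpha_x\in\mathbb C^N .
$$
The receiver acts on the window by operators $K_y:\mathcal H\to\mathbb C^d$ with $\sum_yK_y^\dagger K_y=1$. Let $Y$ be the outcome, $Q'$ the new memory, and $\mathcal K$ the channel from $\mathcal H$ to $(Y,Q')$. With $\rho_Q=\sum_x\pi_xq_xq_x^\dagger$, define
$$
\sigma=\tfrac12\bigl(\rho_Q+\tfrac1d\bigr)\otimes\tau,\qquad Z=-\log\sigma ,
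$$
and define the *loss*
$$
\ell=\sum_x\pi_x\langle\psi_x|Z|\psi_x\rangle-I(X;YQ').
$$

**Lemma 1.** *Let $0\le\gamma\le\beta$. If always $\ell\ge\ell_0+\gamma\sum_x\pi_x|\alpha_x|^2$, then*
$$
C(m,\mathcal E)\le g(\mathcal E)-\gamma\mathcal E-\frac{\ell_0-\log2}{N}.
$$

*Proof.* Consider the mutual information between $X$ and the pair (outcomes so far, memory). Over one window it increases by the average of
$$
I(X;YQ')-S(\rho_Q)\le\log2+N\log(1+\mathcal E)+\beta\sum_x\pi_x|\alpha_x|^2-\ell .
$$
Sum over the windows, and use the power constraint, data processing and Fano's inequality. ∎

We shall also evaluate $\ell$ with $\pi$ replaced by other laws, keeping $\sigma$ and $\mathcal K$ fixed. Let $\rho=\sum_x\pi_x\psi_x\psi_x^\dagger$. Holevo's bound $I(X;YQ')\le S(\rho)$ gives
$$
D(\rho\|\sigma)\le\ell .\tag{6}
$$
Tracing out the memory and using the maximum-entropy property of thermal states, we get
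$$
\ell\ge Nf(\mathcal E'),\qquad f(\mathcal E')=\log(1+\mathcal E)+\beta\mathcal E'-g(\mathcal E'),\tag{7}
$$
where $N\mathcal E'=\sum_x\pi_x|\alpha_x|^2$. The function $f$ is convex and nonnegative, and vanishes only at $\mathcal E$.

Finally, partition the messages into $J$ classes $A$, and let $\ell_A$ be the loss under $\pi(\cdot|A)$. Revealing the class adds at most $\log J$ to the mutual information, so
$$
\ell\ge\sum_A\pi(A)\,\ell_A-\log J .\tag{8}
$$

### 4.2 The Main Lemma

In this subsection we assume that $\kappa\le|\alpha_x|^2\le2\kappa$ for all $x$, where $\kappa\ge2\cdot10^4$. Let $\Pi$ project onto $\kappa/2\le\hat n\le3\kappa$, and set
$$
\Delta=10^4(\ell+15),\qquad h=3\beta\kappa+\log(2d)+2,\qquad\xi=\frac{e^{-\Delta}}{2500\,h}.
$$
For the analysis only, adjoin $N$ further modes, with photon number $\hat n'$, in the coherent state
$$
u_x=|\sqrt\varepsilon\,\alpha_x\rangle,\qquad\varepsilon=\kappa^{-1/2}.
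$$
These modes carry the extra light of Section 1.

Call a set $\mathcal L$ of messages a *list* if there is a contraction $B=B\Pi$ of rank at most $d$ with $\|B\psi_x\|^2\ge\xi$ for all $x\in\mathcal L$.

Call a list *$\Theta$-predictable* if there are an operator $0\le T\le1$ on $\mathcal H$ together with the extra modes, and vectors $t_x$ of norm at most 1, such that
$$
\|t_x-u_x\|\le\tfrac1{50},\qquad\|(1-T)(\psi_x\otimes t_x)\|^2\le\xi\qquad(x\in\mathcal L),\tag{9}
$$
$$
\operatorname{tr}\bigl[(W\otimes e^{-\beta\hat n'})\,T\bigr]\le\Theta\operatorname{tr}W\qquad\text{for all }W\ge0\text{ on }\mathcal H.\tag{10}
$$

**Lemma 2.** *If every list is $\Theta$-predictable, then $\Theta\ge\xi^3$.*

*Proof.* For a family of vectors $v_x$, write $[v]=\sum_x\sqrt{\pi_x}\,v_x\langle x|$. Its Hilbert–Schmidt norm $\|[v]\|_2$ is the root-mean-square norm of the family.

*Step 1: the receiver nearly preserves $Z$.* Let $V=\bigoplus_yK_y$, an isometry into the direct sum of the ranges of the $K_y$. Put
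$$
\sigma_y=K_y\sigma K_y^\dagger,\qquad\lambda(x,y)=\bigl\lfloor\log\|K_y\psi_x\|^2\bigr\rfloor,\qquad Z_x=\bigoplus_y\bigl(\lambda(x,y)-\log\sigma_y\bigr).
$$
Here $Z_x=-\infty$ on the summands with $K_y\psi_x=0$. Note that $\sum_ye^{\lambda(x,y)}\le1$.

With $w_x=V\psi_x$, we have $\langle w_x|Z_x|w_x\rangle\ge D(\mathcal K(\psi_x)\|\mathcal K(\sigma))-1$. The duality bound $I(X;YQ')\le\sum_x\pi_xD(\mathcal K(\psi_x)\|\mathcal K(\sigma))$ therefore shows that
$$
\delta_x=\langle\psi_x|Z|\psi_x\rangle-\langle w_x|Z_x|w_x\rangle
$$
has mean at most $\ell+1$.

Write $\mathbf 1\{\cdot\}$ for spectral projections. Factoring $K_y=(K_y\sigma^{1/2})\sigma^{-1/2}$ gives, for real $\lambda,a,b$,
$$
\bigl\|\mathbf 1\{\lambda-\log\sigma_y\ge b\}\,K_y\,\mathbf 1\{Z<a\}\bigr\|^2\le e^{\lambda+a-b}.\tag{11}
$$
Summing over $y$ with $\lambda=\lambda(x,y)$ gives
$$
\bigl\|\mathbf 1\{Z_x\ge b\}\,V\,\mathbf 1\{Z<a\}\bigr\|\le e^{(a-b)/2}.\tag{12}
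$$

Let $R_{x,a}=\mathbf 1\{Z_x<a\}w_x-V\mathbf 1\{Z<a\}\psi_x$. Expanding the square,
$$
\|R_{x,a}\|^2=\|\mathbf 1\{Z_x<a\}w_x\|^2-\|\mathbf 1\{Z<a\}\psi_x\|^2+2\operatorname{Re}\bigl\langle\mathbf 1\{Z_x\ge a\}w_x,\,V\mathbf 1\{Z<a\}\psi_x\bigr\rangle .
$$
The difference of the first two terms integrates over $a\in\mathbb R$ to $\delta_x$. In the inner product, split $w_x$ along the intervals $[a+i,a+i+1)$ and $\psi_x$ along the intervals $[a-j-1,a-j)$, for $i,j\ge0$. The squared norm of each piece integrates over $a$ to 1. By (12) and Cauchy–Schwarz, the modulus of the inner product integrates to at most $\sum_{i,j}e^{-(i+j)/2}<7$. Hence
$$
\sum_x\pi_x\int\|R_{x,a}\|^2\,da\le\ell+15 .
$$
Averaging over offsets, we find a grid $\mathcal G=a_0+\Delta\mathbb Z$ with $\sum_x\pi_x\sum_{a\in\mathcal G}\|R_{x,a}\|^2\le10^{-4}$.

Let $P_a$ and $P_{x,a}$ be the spectral projections of $Z$ and $Z_x$ onto $[a,a+\Delta)$. Then
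$$
w_x-\sum_{a\in\mathcal G}P_{x,a}VP_a\psi_x=\sum_{a\in\mathcal G}P_{x,a}\,(R_{x,a+\Delta}-R_{x,a}).\tag{13}
$$
The terms on the right are orthogonal, so (13) has root-mean-square norm at most $1/50$.

*Step 2: decomposition into lists.* The operator $\sum_aP_{x,a}VP_a$ is a contraction, and Chebyshev's inequality gives $\|(1-\Pi)\psi_x\|^2\le8/\kappa$. Replacing $P_a$ by $P_a\Pi$ in (13) thus adds an error of at most $1/50$. On the range of $\Pi$, the spectrum of $Z$ lies in an interval of length at most $h-2$. So at most $h$ grid points have $P_a\Pi\ne0$, and we keep only those.

For each index $i=(y,\lambda,a)$ with $\lambda\in\mathbb Z$, define on the $y$-th summand
$$
P_i=\mathbf 1\{a\le\lambda-\log\sigma_y<a+\Delta\},\qquad A_i=P_iK_yP_a\Pi .
$$
These operators do not depend on $x$. By (11), $\|A_i\|^2\le e^{\lambda+\Delta}$. Therefore
$$
\mathcal L_i=\bigl\{x:\ \lambda(x,y)=\lambda,\ \ \|A_i\psi_x\|^2\ge\xi e^{\lambda+\Delta}\bigr\}
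$$
is a list. Let $T_i$ and $t_{i,x}$ be as in (9) and (10) for this list.

For fixed $x$, the indices with $\lambda=\lambda(x,y)$ have mutually orthogonal $P_i$. The corresponding vectors $A_i\psi_x$ sum to $\sum_aP_{x,a}VP_a\Pi\psi_x$, and over these indices
$$
\sum_i\xi e^{\lambda+\Delta}\le\xi he^\Delta=50^{-2}.
$$
Tensor this sum with $u_x$ and make three changes:

- discard the indices with $x\notin\mathcal L_i$;
- replace $u_x$ by $t_{i,x}$;
- insert $T_i$ in front of $\psi_x\otimes t_{i,x}$.

By orthogonality and (9), each change adds an error of at most $1/50$. Applying $V^\dagger$, we see that
$$
\phi_x=\sum_{i:\,x\in\mathcal L_i}(V^\dagger A_i\otimes1)\,T_i\,(\psi_x\otimes t_{i,x})
$$
satisfies
$$
\bigl\|[\phi]-[\psi\otimes u]\bigr\|_2\le\tfrac1{10}.\tag{14}
$$

*Step 3: a trace-norm bound.* Let $\Omega=\sigma^{1/2}\otimes e^{-\beta\hat n'/2}$. Since $A_i=P_iA_i$,
$$
\|\sigma^{1/2}V^\dagger A_i\|_2^2\le\operatorname{tr}(\sigma_yP_i)\,e^{\lambda+\Delta}.
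$$
By (10) and $T_i^2\le T_i$, the squared Hilbert–Schmidt norm of $\Omega(V^\dagger A_i\otimes1)T_i$ is at most $\Theta$ times this bound. The triangle inequality and $\|FG\|_1\le\|F\|_2\|G\|_2$ now give
$$
\|\Omega[\phi]\|_1\le\sum_i\sqrt{\Theta e^\Delta\operatorname{tr}(\sigma_yP_i)}\;\sqrt{e^\lambda\pi(\mathcal L_i)} .
$$
Each eigenvalue of $\sigma_y$ is counted for at most $(\Delta+1)h$ pairs $(\lambda,a)$, so $\sum_i\operatorname{tr}(\sigma_yP_i)\le(\Delta+1)h$. Also $\sum_ie^\lambda\pi(\mathcal L_i)\le h$. By Cauchy–Schwarz,
$$
\|\Omega[\phi]\|_1\le h\sqrt{\Theta\,e^\Delta(\Delta+1)} .\tag{15}
$$

*Step 4: the extra light is hard to notice.* We begin with a form of the substate theorem [13], which we prove directly. Let $\Gamma$ be the positive part of $\rho-e^\Delta\sigma$, and let $p$ be the probability of its support under $\rho$. Under $\sigma$ this support has probability at most $e^{-\Delta}p$. By (6) and data processing, $\ell\ge p\Delta-1$. Hence $\operatorname{tr}\Gamma\le p\le50^{-2}$.

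Douglas' lemma [14] says that $FF^\dagger\le GG^\dagger$ implies $F=GM$ for a contraction $M$. Since $[\psi][\psi]^\dagger=\rho\le e^\Delta\sigma+\Gamma$, there are contractions $M_1,M_2$ with
$$
[\psi]=\Psi+\Gamma^{1/2}M_2,\qquad\Psi=e^{\Delta/2}\sigma^{1/2}M_1 .
$$
In particular, $\|[\psi]-\Psi\|_2\le1/50$.

Let $U$ be the beam-splitter isometry
$$
|\alpha\rangle\mapsto\Bigl|\frac{\alpha}{\sqrt{1+\varepsilon}}\Bigr\rangle\otimes\Bigl|\frac{\sqrt\varepsilon\,\alpha}{\sqrt{1+\varepsilon}}\Bigr\rangle ,
$$
acting trivially on the memory. It conserves the photon number, so $U\sigma^{1/2}=\Omega U$. Moreover,
$$
\langle U\psi_x,\psi_x\otimes u_x\rangle=\exp\Bigl(-\tfrac12\bigl(\sqrt{1+\varepsilon}-1\bigr)^2|\alpha_x|^2\Bigr)\ge e^{-1/4}.
$$
Together with (14), this gives
$$
\bigl|\operatorname{tr}(U\Psi)^\dagger[\phi]\bigr|\ge e^{-1/4}-0.02-1.02\cdot0.1>\tfrac12 .
$$
On the other hand, $U\Psi=e^{\Delta/2}\Omega UM_1$, so this trace has modulus at most $e^{\Delta/2}\|\Omega[\phi]\|_1$. By (15),
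$$
\Theta\ge\frac{e^{-2\Delta}}{4h^2(\Delta+1)}\ge\xi^3 .
$$
∎

To show that lists are predictable, we use a Johnson-type packing bound. Put
$$
r=2\log(2d/\xi).
$$

**Lemma 3.** *Let $\mathcal C$ be a subset of a list. Suppose that the vectors $\psi_x$, or the vectors $\Pi\psi_x$, $x\in\mathcal C$, have pairwise inner products of modulus at most $e^{-r/2}$. Then $|\mathcal C|\le e^{r/2}$.*

*Proof.* Their Gram matrix has norm at most $1+|\mathcal C|\xi/(2d)$, and $\operatorname{tr}B^\dagger B\le d$. Hence
$$
|\mathcal C|\,\xi\le\sum_{x\in\mathcal C}\|B\psi_x\|^2\le d+|\mathcal C|\,\xi/2 .
$$
∎

### 4.3 Fixed Power

We prove (2). First work under the assumptions of Section 4.2, with $N\ge2$.

Given a list, choose a maximal subset whose amplitudes have pairwise squared distances at least $r$, and call these amplitudes *centers*. Since $|\langle\psi_x,\psi_{x'}\rangle|\le e^{-|\alpha_x-\alpha_{x'}|^2/2}$, Lemma 3 shows that there are at most $e^{r/2}$ centers. Every $\alpha_x$ in the list is at distance $s_0<\sqrt r$ from some center $v_0$.

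Heterodyne detection of $|\alpha_x\rangle$ returns $z=\alpha_x+\nu$, where $\nu$ has independent standard circular Gaussian entries. Let $v(z)$ be the center nearest to $z$. A center $v$ at distance $s\ge3\sqrt r$ from $\alpha_x$ can be chosen only if
$$
2\operatorname{Re}\langle\nu,v-v_0\rangle\ge s^2-s_0^2 .
$$
The left-hand side is Gaussian with variance at most $2(s+s_0)^2$. So this event has probability at most $e^{-(s-s_0)^2/4}\le e^{-r}$. By the union bound,
$$
\Pr\bigl[\,|\alpha_x-v(z)|^2\ge9r\,\bigr]\le e^{-r/2}\le\xi/2 .\tag{16}
$$

Let $\mathsf D_v$ displace the extra modes by $\sqrt\varepsilon\,v$, and put
$$
j=16\varepsilon r+\log\frac2\xi,\qquad\Pi_v=\mathsf D_v\,\mathbf 1\{\hat n'\le j\}\,\mathsf D_v^\dagger .
$$
Take $t_x=u_x$. Let $T$ be the integral of $|z\rangle\langle z|\otimes\Pi_{v(z)}$ over the heterodyne measurement, acting trivially on the memory.

If $|\alpha_x-v|^2<9r$, the photon number of $\mathsf D_v^\dagger u_x$ is Poisson with mean at most $9\varepsilon r$. It exceeds $j$ with probability at most $e^{9(e-1)\varepsilon r-j}\le\xi/2$. Together with (16) and $(1-T)^2\le1-T$, this proves (9).

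For (10), it suffices to bound $\operatorname{tr}(e^{-\beta\hat n'}\Pi_v)$ for every center. We have $\Pi_v\le N^j\,\mathsf D_v\,N^{-\hat n'}\mathsf D_v^\dagger$. The formula for the overlap of two displaced thermal states reads, for $0<a,b<1$,
$$
\operatorname{tr}\bigl(a^{\hat n'}\mathsf D_v\,b^{\hat n'}\mathsf D_v^\dagger\bigr)=(1-ab)^{-N}\exp\Bigl(-\varepsilon|v|^2\,\frac{(1-a)(1-b)}{1-ab}\Bigr).
$$
Take $a=e^{-\beta}$ and $b=1/N$, and use $\varepsilon|v|^2\ge\sqrt\kappa$. This shows that every list is $\Theta$-predictable with
$$
\Theta=4N^j\exp\Bigl(-\frac{\sqrt\kappa}{2(1+\mathcal E)}\Bigr).
$$
Lemma 2 now gives
$$
\frac{\sqrt\kappa}{2(1+\mathcal E)}\le\Bigl(\frac{16r}{\sqrt\kappa}+\log\frac2\xi\Bigr)\log N+3\log\frac1\xi+\log4 .\tag{17}
$$

Let $\kappa\in\{k/2,k\}$, let $m\le N$, and let $N$ be large. Then $\log\frac1\xi=O(\ell+\log N)$ and $r=O(m+\ell+\log N)$. So (17) implies
$$
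c_1\sqrt N\le\Bigl(\frac m{\sqrt N}+\ell+\log N\Bigr)\log N
$$
for some $c_1\in(0,1]$ that depends only on $\mathcal E$. Choose $N=\lceil(4/c_1)\,m\log m\rceil$. For large $m$ we obtain
$$
\ell\ge c_2\,\frac{\sqrt N}{\log N},\tag{18}
$$
where $c_2>0$ depends only on $\mathcal E$.

For a general window, split the messages into four classes by cutting $|\alpha_x|^2$ at $k/2$, $k$ and $2k$. The two middle classes obey (18). By (7), the two outer classes have loss at least $N\min\{f(\mathcal E/2),f(2\mathcal E)\}$, which is larger for large $m$. Thus (8) gives $\ell\ge c_2\sqrt N/\log N-\log4$.

Lemma 1 with $\gamma=0$ yields (2) for large $m$. Monotonicity in $m$ gives the remaining values, after decreasing $c$.

### 4.4 Low Power

We prove (4). Again we start under the assumptions of Section 4.2. This time the operator $T$ acts only on the extra modes.

Let $\chi(\alpha,\alpha')=|\langle\alpha,\alpha'\rangle|^2/(|\alpha|^2|\alpha'|^2)$. Expanding in the photon number gives
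$$
|\langle\Pi\psi_x,\Pi\psi_{x'}\rangle|\le\chi(\alpha_x,\alpha_{x'})^{\kappa/4}.
$$
Put $\theta=e^{-2r/\kappa}$ and $\mu=\theta\sqrt\kappa$. Given a list, take as centers the amplitudes of a maximal subset with pairwise $\chi\le\theta$. By Lemma 3 there are at most $e^{r/2}$ centers. Each $x$ in the list has a center $v$ with $\chi(\alpha_x,v)>\theta$.

Let $\Pi_v$ project onto the states of the extra modes that have at least $\mu/2$ photons in the mode directed along $v$. In $u_x$, the photon number of that mode is Poisson with mean at least $\mu$. If $\mu\ge10^4$, Chebyshev's inequality shows that $t_x=\Pi_vu_x$ is within $1/50$ of $u_x$. Let $T$ project onto the span of the ranges of all the $\Pi_v$. Then $Tt_x=t_x$, so (9) holds.

All these projections commute with $\hat n'$, and dimension is subadditive within each photon-number sector. Hence
$$
\operatorname{tr}(e^{-\beta\hat n'}T)\le\sum_v\operatorname{tr}(e^{-\beta\hat n'}\Pi_v)\le e^{r/2}(1+\mathcal E)^Ne^{-\beta\mu/2}.
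$$
Since $\beta\ge L$, Lemma 2 shows that
$$
\mu<10^4\qquad\text{or}\qquad L\mu\le r+2k+6\log\frac1\xi .\tag{19}
$$

Let $\gamma\ge1$ and $\kappa\ge\max\{m,L,k/\gamma\}$, and suppose that $\ell<2\gamma\kappa$. Then $h=O(\kappa^2)$, so $r\le b_1\gamma\kappa$ for an absolute constant $b_1$. Consequently $\mu\ge e^{-2b_1\gamma}\sqrt\kappa$, and $r+2k+6\log\frac1\xi\le(4b_1+2)\gamma\kappa$. The alternatives in (19) then force $\kappa<e^{b\gamma}$ or $\kappa>L^2e^{-b\gamma}$, for an absolute constant $b\ge4$. We have shown that, for large $L$,
$$
\ell\ge2\gamma\kappa\qquad\text{whenever}\qquad\max\{m,\,L,\,k/\gamma,\,e^{b\gamma}\}\le\kappa\le L^2e^{-b\gamma}.\tag{20}
$$

Now set
$$
\gamma=\frac1{8b}\log\frac{L^2}m ,
$$
so that $e^{b\gamma}\le L^{1/4}$. If $\gamma<1$, then (4) with $c=1/(8b)$ follows from $g(\mathcal E)\le\mathcal E(L+2)$. Otherwise choose $N$ with
$$
L^2e^{-2b\gamma}\le k\le2L^2e^{-2b\gamma}.
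$$
Partition the messages of a general window into classes of three kinds.

* **Low energy: $|\alpha_x|^2<k/\gamma$.** Here $\ell_A\ge0\ge\gamma|\alpha_x|^2-k$.

* **Intermediate energy: $\kappa\le|\alpha_x|^2<2\kappa$,** with one class for each $\kappa=2^ik/\gamma\le ke^{\gamma+2}$, $i\ge0$. We have $\kappa\ge L^2e^{-3b\gamma}\ge\max\{m,L^{5/4}\}$. We also have $\kappa\le L^2e^{-b\gamma}$, because $2e^{\gamma+2}\le e^{b\gamma}$. So (20) applies and gives $\ell_A\ge2\gamma\kappa\ge\gamma|\alpha_x|^2$.

* **High energy: the remaining messages.** Their mean power satisfies $\mathcal E'\ge\mathcal Ee^{\gamma+2}$, and $\mathcal Ee^{\gamma+2}\le1$ for small $\mathcal E$. Hence
$$
f(\mathcal E')\ge\mathcal E'\Bigl(\beta-\log\bigl(1+\tfrac1{\mathcal E'}\bigr)-1\Bigr)\ge\gamma\mathcal E',
$$
and (7) gives $\ell_A\ge\gamma N\mathcal E'$.

There are $O(\gamma)\le e^k$ classes, so (8) gives
$$
\ell\ge\gamma\sum_x\pi_x|\alpha_x|^2-2k .
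$$
Lemma 1 then yields
$$
C(m,\mathcal E)\le g(\mathcal E)-\gamma\mathcal E+3\mathcal E\le\mathcal E\,(L-\gamma+5),
$$
which is (4) with $c=1/(8b)$.

## 5. References

[1] A. Lapidoth, J. H. Shapiro, V. Venkatesan, and L. Wang, "The Poisson channel at low input powers," arXiv preprint, Oct. 2008.

[2] V. Giovannetti, S. Guha, S. Lloyd, L. Maccone, J. H. Shapiro, and H. P. Yuen, "Classical capacity of the lossy bosonic channel: the exact solution," *Phys. Rev. Lett.*, vol. 92, 027902, 2004.

[3] L. Wang and G. W. Wornell, "A refined analysis of the Poisson channel in the high-photon-efficiency regime," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[4] S. Dolinar, K. M. Birnbaum, B. I. Erkmen, and B. Moision, "On approaching the ultimate limits of photon-efficient and bandwidth-efficient optical communication," arXiv:1104.2643.

[5] H. W. Chung, S. Guha, and L. Zheng, "Capacity of optical communications over a lossy bosonic channel with a receiver employing the most general coherent electro-optic feedback control," *Phys. Rev. A*, vol. 96, 012320, 2017.

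[6] H. W. Chung, S. Guha, and L. Zheng, "Superadditivity of quantum channel coding rate with finite blocklength joint measurements," arXiv:1310.3793.

[7] M. P. da Silva, S. Guha, and Z. Dutton, "Achieving minimum-error discrimination of an arbitrary set of laser-light pulses," arXiv:1208.5758.

[8] J. Crossman, S. Dimitroff, L. Cincio, and M. Sarovar, "Quantum computer-enabled receivers for optical communication," arXiv:2309.15914.

[9] K. W. Smith, D. Boroson, S. Guha, and J. Borregaard, "Quantum-processing-assisted classical communications," arXiv:2506.16461.

[10] M. M. Wilde, J. M. Renes, and S. Guha, "Second-order coding rates for pure-loss bosonic channels," *Quantum Inf. Process.*, vol. 15, 2016.

[11] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[12] M. Hayashi and H. Nagaoka, "General formulas for capacity of classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

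[13] R. Jain, J. Radhakrishnan, and P. Sen, "A property of quantum relative entropy with an application to privacy in quantum communication," *J. ACM*, vol. 56, 2009.

[14] R. G. Douglas, "On majorization, factorization, and range inclusion of operators on Hilbert space," *Proc. Amer. Math. Soc.*, vol. 17, 1966.
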